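\documentclass{amsproc}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GrMod}{\operatorname{GrMod}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Standardness and Calabi-Yau Models of Noncommutative Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an arbitrary smooth irreducible noncommutative quadric $S/(f)$ is standard, in terms of the Nakayama automorphism of $S$ and the normalizing automorphism of $f$. In particular, it is standard whenever $S$ is Calabi-Yau and $f$ is central. We prove that every irreducible noncommutative quadric is a domain and is graded Morita equivalent to a central quadric in a Calabi-Yau algebra. Finally, we show that non-standard quadrics occur in codimension one.
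\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$.

A noncommutative quadric is a quotient $A=S/(f)$ of a $4$-dimensional quantum polynomial algebra by a normal element of degree $2$; see Section 2 for the precise hypotheses. Smith and Van den Bergh \cite{SV} developed the theory for central $f$. If $A$ is smooth and $f$ is irreducible, then $A$ has exactly two non-free indecomposable maximal Cohen-Macaulay modules generated in degree $0$. One calls $A$ \emph{standard} if the shifted syzygy $\Omega(-)(1)$ interchanges them, as it does in the commutative case. This is the condition under which Mori and Ueyama \cite{MU1} describe the projective scheme of $A$ by a regular algebra over the Kronecker quiver.

Mori, Ueyama and Wu \cite[Theorem 5.17]{MUW} proved, by computing with the defining relations, that smooth central quadrics in Sklyanin algebras are standard. They also decided which Zhang twists of a standard quadric are standard, and showed that centrality of $f$ does not suffice, contrary to \cite[Corollary 5.7]{SV}. To our knowledge, no criterion for a general pair $(S,f)$ has been given. Their introduction leaves three further questions open: whether non-standard quadrics are exceptional, whether $f$ can be made central up to graded Morita equivalence, and whether $A$ is a domain when $f$ is irreducible. We give a general criterion and answer these three questions for irreducible quadrics.

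Section 2 fixes notation and recalls known results. In Section 3, we prove that irreducible quadrics are domains (Proposition \ref{prop.domain}) and construct a canonical presentation for each of them. Section 4 contains our main result. Let $\mu$ be the Nakayama automorphism of $S$, let $\nu$ be the normalizing automorphism of $f$, and put
\[\theta=\mu^{-1}\nu^2|_{S_1}\in \mathrm{GL}(S_1).\]

\begin{theorem}[Theorem \ref{thm.main}]\label{thm.i1}
Let $A=S/(f)$ be a smooth irreducible noncommutative quadric.
\begin{enumerate}
\item $A$ is standard if and only if there is $0\ne x\in A^!_2$ such that $xb=(\nu^{-1}\mu)^*(b)\,x$ for all $b\in A^!_1$.
\item Unless $\theta$ is a non-scalar involution, $A$ is standard if and only if $\det(1+\theta)\neq0$.
\item $A$ has a unique presentation in which $\theta$ is a scalar. This scalar is $1$ if $A$ is standard and $-1$ otherwise.
\end{enumerate}
\end{theorem}

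The condition in (1) is a linear system in seven unknowns, and the exception in (2) cannot be removed (Example \ref{ex.sharp}). By (2), \emph{every smooth irreducible central quadric in a Calabi-Yau quantum polynomial algebra is standard}. The theorem on Sklyanin quadrics is a special case.

In Section 5, we prove that this case is universal up to twisting.

\begin{theorem}[Theorem \ref{thm.model}]\label{thm.i2}
Every irreducible noncommutative quadric $A$, smooth or not, is a twist of an irreducible quadric $B=T/(h)$ with $T$ Calabi-Yau and $h$ central. In particular, $\GrMod A\cong\GrMod B$. If $A$ is smooth, then $B$ is smooth and standard.
\end{theorem}

It is stated in \cite[1.3]{SV} that $f$ can be made central by twisting $S$ itself. This fails in general (Example \ref{ex.notwist}), so the ambient algebra has to be allowed to change.

Finally, in Section 6, we attach to a smooth irreducible quadric a polynomial $\Delta_A=c_0x^4+c_1x^3+\dots+c_4$, the discriminant of the pencil spanned by the determinants of its two matrix factorizations. Put $I=c_0c_3^2-c_1^2c_4$.

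\begin{theorem}[Theorem \ref{thm.generic}]
If $I\ne0$, then $A$ is standard. If in addition $\Delta_A$ has four distinct roots, then $A$ is a twist of a central Sklyanin quadric. A general quartic arises from a standard quadric, and a general quartic with $I=0$ arises from a non-standard one.
\end{theorem}

We do not treat reducible quadrics, nor do we list the quadrics for which $\Delta_A$ has a repeated root.

Our arguments take place in the localized Koszul dual used in \cite{SV,MU2}. For central $f$, its Frobenius form is due to He and Ye \cite{HY}, and the passage from its modules to matrix factorizations is developed by Goetz \cite{Go}. The closest predecessor of Theorem \ref{thm.i2} is Van den Bergh's result that the $2$-Veronese of a cubic regular $\mathbb Z$-algebra comes from a quadric defined by a normal element \cite{V2}, and we use $\mathbb Z$-algebras in the same way. Calabi-Yau models of quantum planes are constructed in \cite{IM}, and central presentations of smooth conics are determined in \cite{CLW}. The linear algebra in Sections 5 and 6 is akin to the theory of $2\times2\times2\times2$ tensors \cite{VDDV}, which is applied to Van den Bergh's quadrics in \cite{OU}.

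\section{Preliminaries}

\subsection{Terminology and Notation}

We follow \cite{MUW}. A $4$-dimensional \emph{quantum polynomial algebra} is a noetherian AS-regular algebra $S$ of dimension $4$ with Hilbert series $(1-z)^{-4}$. It is a Koszul domain. It satisfies \emph{condition} (*) if it is Auslander-regular and Cohen-Macaulay.

A \emph{noncommutative quadric} is an algebra $A=S/(f)$, where $S$ is such an algebra satisfying (*) and $0\ne f\in S_2$ is normal. We call $(S,f)$ a \emph{presentation} of $A$, and consider presentations up to isomorphism over $A$ and rescaling of $f$. The quadric is \emph{irreducible} if $f$ is not a product of two linear forms, and \emph{smooth} if $\operatorname{tails}A$ has finite global dimension.

Put $V=S_1$ and $W=V^*$. Quadratic duals are formed with the pairing $(a\otimes b)(x\otimes y)=a(x)b(y)$. The \emph{normalizing automorphism} $\nu$ is defined by $xf=f\nu(x)$. The algebra $S^!$ is Frobenius, and if $\xi:S^!_4\to k$ is an isomorphism, then the \emph{Nakayama automorphism} $\mu$ of $S$ is determined by
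\begin{equation}\label{eq.nak}
\xi(ab)=-\xi(\mu^*(b)a)\qquad(a\in S^!_3,\ b\in W);
\end{equation}
see \cite[Theorem 9.2]{V1}. Some authors call $\mu^{-1}$ the Nakayama automorphism. In our convention, the skew polynomial algebra with relations $x_jx_i=p_{ij}x_ix_j$ has $\mu(x_i)=(\prod_jp_{ji})x_i$. The algebra $S$ is \emph{Calabi-Yau} if $\mu=\id$.

The $\mathbb Z$-algebra $\check A$ of a graded algebra $A$ has components $\check A_{ij}=A_{j-i}$. An isomorphism $\check A\cong\check B$ is a family of linear bijections $F_{ij}:A_{j-i}\to B_{j-i}$ with $F_{ij}(x)F_{jl}(y)=F_{il}(xy)$. One exists if and only if $B$ is a twist of $A$ by a twisting system \cite{Si}, and we then call $B$ a \emph{twist} of $A$. Twisting preserves $\GrMod$, Koszulity, and the property of being a quantum polynomial algebra satisfying (*) \cite[Theorem 3.1, Proposition 5.1, Theorem 5.11]{Zh}. For quadratic algebras, $F$ amounts to bijections $F_i=F_{i,i+1}$ such that each $F_i\otimes F_{i+1}$ matches the relation spaces. Hence the quadratic duals are also twists of each other.

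We regard $E=M_2(k)$ as a quadratic space with the form $\det$. Its polarization is $(x,y)=\tr(x\bar y)$, where $\bar y$ is the adjugate of $y$, and
\begin{equation}\label{eq.quat}
\bar yx\bar y=(x,y)\bar y-\det(y)\bar x .
\end{equation}
The isometries of determinant $1$ are the maps $x\mapsto cxc'$ with $c,c'\in\mathrm{SL}_2(k)$, while $x\mapsto\bar x$ is an isometry of determinant $-1$. The skew-adjoint operators are the maps $x\mapsto dx+xd'$ with $d,d'$ traceless. The totally isotropic planes are the ideals $eE$ and $Ee$, where $e$ is an idempotent of rank one. We write $R^\dagger$ for the adjoint of $R$.

\subsection{Koszul Duals and Matrix Factorizations}

If $\Gamma$ is Koszul and $x\in \Gamma_2$ is regular normal, then $\Gamma/(x)$ is Koszul, and $(\Gamma/(x))^!$ has a regular normal element $x^!$ of degree $2$ with quotient $\Gamma^!$ \cite[Theorem 1.2, Corollary 1.4]{ST}. For a noncommutative quadric $A=S/(f)$, put
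\[D=A^!,\qquad w=f^!,\qquad \Lambda=D[w^{-1}],\qquad C=\Lambda_0 .\]
We normalize $w$ to take the value $1$ on a lift $\tilde f\in V\otimes V$ of $f$. Then
\begin{equation}\label{eq.nu}
wb=\nu^*(b)w\qquad(b\in W)
\end{equation}
(cf.\ \cite[Section 3]{Go}). Indeed, let $\mathcal R$ be the relation space of $S$. The dual of $D_3$ consists of the tensors $x\otimes\tilde f+\rho=\tilde f\otimes\nu(x)+\rho'$ with $\rho\in V\otimes\mathcal R$ and $\rho'\in\mathcal R\otimes V$, and both sides of \eqref{eq.nu} take the value $b(\nu(x))$ on such a tensor.

The dimensions of the $D_i$ are $1,4,7,8,8,\dots$. Thus every $\Lambda_i$ has dimension $8$, and $\Lambda_i=D_i$ for $i\ge3$. Since $w\in W^2$, the algebra $\Lambda$ is strongly graded.

\begin{lemma}\label{lem.pres}
Let $w'\in D_2$ be regular normal. Then $A$ has a presentation $(S',f')$ with $S'=(D/(w'))^!$ and $f'^!=w'$. Moreover, $D[w'^{-1}]=\Lambda$.
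\end{lemma}

\begin{proof}
By the result of \cite{ST} quoted above, $S'$ is Koszul and $A=S'/(f')$ with $f'$ regular normal. So $S'$ has Hilbert series $(1-z)^{-4}$ and global dimension $4$. The noetherian, AS-Gorenstein, Auslander-Gorenstein and Cohen-Macaulay properties pass in both directions between a connected graded algebra and its quotient by a homogeneous regular normal element of positive degree (\cite[Lemma 8.2]{ATV}, \cite[3.4, 3.6, 5.10]{Le}). They therefore pass from $S$ to $A$ and on to $S'$. Multiplication by $w'$ is a bijection $D_i\to D_{i+2}$ for $i\geq3$. Hence $w'$ is a unit of $\Lambda$, and the last claim follows by counting dimensions.
\end{proof}

A \emph{linear matrix factorization} of rank $n$ is a sequence $(\Phi^i)_{i\in\mathbb Z}$ of $n\times n$ matrices over $V$ with $\Phi^i\Phi^{i+1}=f\cdot1$ over $S$.

\begin{lemma}\label{lem.mf}
Up to isomorphism, linear matrix factorizations of rank $n$ correspond to graded right $\Lambda$-modules with $n$-dimensional components, and shifting the index corresponds to shifting the degree. Moreover:
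\begin{enumerate}
\item $f$ is irreducible if and only if $C$ has no $1$-dimensional module.
\item If $A$ is irreducible, then $C\cong M_2(Z)$, where $Z=k\times k$ if $A$ is smooth and $Z=k[\ep]/(\ep^2)$ otherwise.
\item A smooth irreducible $A$ is standard if and only if the degree shift interchanges the two simple graded $\Lambda$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
Given matrices $\Phi^i$ over $V$, let $b\in W$ map the $i$th copy of the row space $k^n$ to the next by the matrix $b(\Phi^i)$. This defines a graded $D$-module exactly when all $\Phi^i\Phi^{i+1}$ vanish over $A$. In that case $\Phi^i\Phi^{i+1}$ is $f$ times the matrix of $w$. If $w$ acts bijectively, we can choose bases in which these matrices of $w$ are identities. This proves the first assertion.

A factorization $f=xy$ extends to the rank one factorization $\dots,x,y,\nu(x),\nu(y),\dots$, which gives (1). Part (2) is \cite[Proposition 3.5]{MUW}. By \cite[Lemma 3.6]{MUW}, the modules in the definition of standardness are the cokernels of the rank $2$ factorizations, and $\Omega(-)(1)$ shifts the index. This gives (3).
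\end{proof}

\section{The Structure of Irreducible Quadrics}

In this section, $A=S/(f)$ is an irreducible noncommutative quadric, not necessarily smooth.

\subsection{Irreducible Quadrics Are Domains}

\begin{proposition}\label{prop.domain}
$A$ is a domain.
\end{proposition}

\begin{proof}
For a finitely generated graded $A$-module $M$, let $m(M)\in\mathbb Z_{\ge0}$ be the value of $(1-z)^3H_M(z)$ at $z=1$. It is additive, and $m(A)=2$. Hence $m$ modulo $2$ is defined on the Grothendieck group of the stable category of graded maximal Cohen-Macaulay modules. This category is dual to $\mathrm D^b(\operatorname{mod}C^{\rm op})$, with the simple modules corresponding to the cokernels of the rank $2$ linear factorizations \cite[Lemma 4.13]{MU2}. These cokernels have $m=2$. Every $M$ has a finite resolution by maximal Cohen-Macaulay modules, so $m(M)$ is always even.

Since $A$ is Cohen-Macaulay, a nonzero graded right ideal has GK-dimension $3$, and hence has $m=2$. For homogeneous $a\ne0$, the kernel of $A\to aA$ is thus a right ideal with $m=0$, so it is zero.
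\end{proof}

\subsection{The Canonical Presentation}

Fix a linear form $\lambda:\Lambda_2\to k$ with kernel $D_2$. Then $\xi(x)=\lambda(xw^{-1})$ is a form on $D_4$ with kernel $D_2w$, so it can be used in \eqref{eq.nak}.

\begin{lemma}\label{lem.frob}
The pairings $\Lambda_i\times\Lambda_{2-i}\to k$, $(x,y)\mapsto\lambda(xy)$, are nondegenerate. The subspace $W\subset\Lambda_1$ is its own orthogonal complement, on either side.
\end{lemma}

\begin{proof}
Given $0\ne x\in\Lambda_i$, take the largest $n$ with $x'=xw^{-n}\in D$. Then $x'$ has nonzero image in the Frobenius algebra $S^!=D/Dw$. So there is a homogeneous $y\in D$ with $x'y\in D_4$ and $\lambda(xw^{-n}yw^{-1})=\xi(x'y)\ne0$. The second claim follows from $\lambda(W^2)=0$ and $\dim W=4$.
\end{proof}

The invertible $C$-bimodule $\Lambda_1$ is a projective generator as a left module, with endomorphism ring $M_2(Z)$. It is therefore free of rank one. Write $\Lambda_1=Ct$. Right multiplication by $t$ maps each $\Lambda_i$ onto $\Lambda_{i+1}$, so $t$ is a unit. We fix such a $t$.

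Define $\tau:C\to k$ by
\[\tau(x_1,x_2)=\tr x_1-\tr x_2\quad\text{or}\quad\tau(x+\ep y)=\tr y,\]
according as $C=E\times E$ or $C=E\oplus\ep E$. The form $\tau(xy)$ is symmetric and nondegenerate. Up to a scalar, $\tau$ is the only linear form vanishing on $1$ and on all commutators. Hence $\tau(txt^{-1})=\kappa\tau(x)$ for a scalar $\kappa\ne0$ independent of $t$. Equivalently,
\begin{equation}\label{eq.kappa}
\tau(ab)=\kappa\,\tau(ba)\qquad(a\in\Lambda_1,\ b\in\Lambda_{-1}).
\end{equation}
Suppose that $A$ is smooth. By Lemma \ref{lem.mf}(3), $A$ is standard if and only if conjugation by $t$ interchanges the factors of $C$. Thus
\begin{equation}\label{eq.sign}
\kappa=-1\text{ if $A$ is standard},\qquad\kappa=1\text{ if $A$ is non-standard}.
\end{equation}

\begin{proposition}\label{prop.g}
There is a unique unit $g\in\Lambda_2$ with $\lambda(x)=\tau(xg^{-1})$ for all $x\in\Lambda_2$. It is a regular normal element of $D$. The element $u=wg^{-1}\in C$ satisfies $\tau(u)=0$, and for $b\in W$ we have
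\begin{equation}\label{eq.theta}
(\nu^{-1}\mu)^*(b)=-\kappa^{-1}gbg^{-1},\qquad \theta^*(b)=-\kappa\,ubu^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
There is a unique $y\in\Lambda_{-2}$ with $\lambda(x)=\tau(xy)$. If $x\in\Lambda_2$ and $xy=0$, then $\lambda(Cx)=0$, so $x=0$ by Lemma \ref{lem.frob}. Hence $y$ is a unit; put $g=y^{-1}$. Since $\lambda(g)=\tau(1)=0$, we have $g\in D_2$. Also $\tau(u)=\lambda(w)=0$.

Write $\gamma(b)=gbg^{-1}$. For $a,b\in\Lambda_1$, equation \eqref{eq.kappa} gives
\[\lambda(\gamma(b)a)=\tau(\gamma(b)\cdot ag^{-1})=\kappa\,\tau(abg^{-1})=\kappa\,\lambda(ab).\]
By Lemma \ref{lem.frob}, $\gamma(W)=W$, so $g$ is normal in $D$. For $a\in D_3$ and $b\in W$, the same identity and \eqref{eq.nu} give
\[\xi(ab)=\lambda(aw^{-1}\cdot\nu^*(b))=\kappa^{-1}\xi(\gamma\nu^*(b)\,a).\]
Comparing with \eqref{eq.nak}, we get $\mu^*=-\kappa^{-1}\gamma\nu^*$. Therefore $\mu^*(\nu^*)^{-1}=-\kappa^{-1}\gamma$ and $\theta^*=(\nu^*)^2(\mu^*)^{-1}=-\kappa\nu^*\gamma^{-1}$, which is \eqref{eq.theta}.
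\end{proof}

\begin{theorem}\label{thm.can}
$A$ has exactly one presentation in which $\theta$ is a scalar, namely the one with $f^!\in kg$. In it, $\theta=-\kappa$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.pres}, presentations correspond to lines $kw\subset D_2$ spanned by regular normal elements, and $\Lambda$, $\kappa$ and $kg$ do not depend on the presentation. For $w=g$ we get $u=1$ and $\theta=-\kappa$. Conversely, if $\theta$ is a scalar, then conjugation by $u$ acts on $D_i$ as the $i$th power of a scalar. It is thus trivial on $C=D_4w^{-2}$. So $u\in Z$, and $\tau(u)=0$ forces $u\in k$.
\end{proof}

We call this the \emph{canonical presentation} of $A$.

\subsection{A Subspace of $M_2(Z)$}

Put
\[P=Wt^{-1}\subset C,\qquad Q=tWg^{-1}\subset C.\]
Since $\tau(PQ)=\lambda(W^2)=0$, the subspace $Q$ is the orthogonal complement of $P$ for the form $\tau(xy)$. Let $P_i=P$ for even $i$ and $P_i=Q$ for odd $i$.

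\begin{lemma}\label{lem.Z}
$\check D$ is isomorphic to the $\mathbb Z$-algebra with components $P_iP_{i+1}\cdots P_{j-1}\subset C$, by an isomorphism sending each copy of $g$ to $1$. Consequently, two irreducible quadrics are twists of each other if their subspaces are related by $P'=c'Pc''$ with $c',c''\in C^\times$.
\end{lemma}

\begin{proof}
Put $t_{2n}=g^n$ and $t_{2n+1}=tg^n$, and send $x\in D_{j-i}$ to $t_ixt_j^{-1}$. Since $g$ normalizes $W$, we have $t_iWt_{i+1}^{-1}=P_i$, and $t_igt_{i+2}^{-1}=1$. To pass to $P'$, whose complement is $c''^{-1}Qc'^{-1}$, multiply $t_i$ on the left by $c'$ for even $i$ and by $c''^{-1}$ for odd $i$.
\end{proof}

\begin{lemma}\label{lem.rank}
Let $m\ne0$ be an element of a right $C$-module. Then $mP$ and $mQ$ have dimension at least $2$. If $\dim mC\ge4$, they have dimension at least $3$.
\end{lemma}

\begin{proof}
Induce the module to $\Lambda$. Since $mW=mPt$ and $(mt)W=mQg$, it suffices to bound $d=\dim mW$ for a nonzero homogeneous element $m$ of a graded $\Lambda$-module, with $m\Lambda_2$ in the role of $mC$. Note that $mD_2\ni mw\ne0$.

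Choose dual bases $x_a$ of $V$ and $y_a$ of $W$, and write $\sum_a my_a\otimes x_a=\sum_{j=1}^dm_j\otimes v_j$. Here the $m_j$ form a basis of $mW$, and the $v_j\in V$ are linearly independent. As $\sum y_ay_b\otimes x_ax_b=0$ in $D_2\otimes A_2$, we have $\sum m_jy_b\otimes v_jx_b=0$. The elements $m_jy_b$ span $mD_2$. Applying linear forms on $mD_2$ therefore yields
\[\dim(v_1A_1+\dots+v_dA_1)\le4d-\dim mD_2.\]
If $d=1$, this gives $f\in v_1S_1$, contrary to irreducibility.

Suppose that $d=2$ and $\dim m\Lambda_2\ge4$. Then $\dim mD_2\ge3$, so $\dim(v_1S_1+v_2S_1)\le6$. In particular $v_1S_1\cap v_2S_1\ne0$. This implies that $S/(v_1S+v_2S)$ has Hilbert series $(1-z)^{-2}$ (\cite[Proposition 2.8]{LS}, in the form \cite[Lemma 3.10]{MUW}). Thus $\dim(v_1S_1+v_2S_1)=7$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.P}
\begin{enumerate}
\item For each surjective homomorphism $p:C\to E$, the orthogonal complement of $p(P)$ in $E$ is zero or is spanned by an invertible matrix.
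\item The intersection of $P$ with $E\times0$, $0\times E$ or $\ep E$, viewed as a subspace of $E$, is zero or is spanned by an invertible matrix.
\item If $e\in M_2(Z)$ is an idempotent of trace $1$, then $P\cap eC$ and $P\cap Ce$ have dimension at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the complement contains a matrix of rank one. Its adjugate is a product $vm$ of a column and a row, and $m\,p(P)\,v=0$. So $\dim mP\le1$, contradicting Lemma \ref{lem.rank}.

(2) This intersection is the annihilator of some $p(Q)$ under $\tr(xy)$, and the proof of (1) applies to $Q$.

(3) Lemma \ref{lem.rank} with $m=1-e$ gives $\dim(P\cap eC)\le1$, and the same holds for $Q$. The complement of $Ce$ under $\tau(xy)$ is $(1-e)C$. Hence $\dim(P\cap Ce)=\dim(Q\cap(1-e)C)\le1$.
\end{proof}

\section{Standardness and the Nakayama Automorphism}

\begin{theorem}\label{thm.main}
Let $A=S/(f)$ be a smooth irreducible noncommutative quadric.
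\begin{enumerate}
\item $A$ is standard if and only if there is $0\ne x\in A^!_2$ such that $xb=(\nu^{-1}\mu)^*(b)\,x$ for all $b\in A^!_1$.
\item If $\det(1+\theta)\ne0$, then $A$ is standard. If $\det(1+\theta)=0$ and $A$ is standard, then $\theta^2=1$ and $\theta\ne\pm1$.
\item In the canonical presentation, $\theta=1$ if $A$ is standard and $\theta=-1$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(3) This follows from Theorem \ref{thm.can} and \eqref{eq.sign}.

(1) If $A$ is standard, take $x=g$ and use \eqref{eq.theta}. Suppose that $A$ is non-standard and that $x$ satisfies the equations. By \eqref{eq.theta}, $y=g^{-1}x\in C$ anticommutes with $W$. It then commutes with $C=D_4w^{-2}$, so $y\in Z$. But $Z$ commutes with $t$, hence with $W\subset Ct$. Thus $yW=0$, so $yw=0$ and $x=0$.

(2) Write $u=(u_1,u_2)$. Since $\tau(u)=0$, the matrices $u_1,u_2$ have a common trace $\beta$. By the Skolem--Noether theorem, we may choose $t$ so that conjugation by $t$ is either the identity of $E\times E$ or the flip. We transport $\theta^*$ from $W$ to $P=Wt^{-1}$. By Lemma \ref{lem.P}(1), the first projection $p_1(P)$ has dimension at least $3$.

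Suppose that $A$ is non-standard. By \eqref{eq.theta},
\[\theta^*(a_1,a_2)=-(u_1a_1u_1^{-1},\,u_2a_2u_2^{-1}).\]
The centralizer of $u_1$ in $E$ has dimension at least $2$, so it meets $p_1(P)$ nontrivially. Thus $-1$ is an eigenvalue of $\theta^*$ on a quotient of $P$, and $\det(1+\theta)=0$.

Now suppose that $A$ is standard, so that
\begin{equation}\label{eq.std}
\theta^*(a_1,a_2)=(u_1a_1u_2^{-1},\,u_2a_2u_1^{-1}).
\end{equation}
We claim that $\beta=0$ or $\det u_1=\det u_2$. If $P$ meets one of the factors nontrivially, then Lemma \ref{lem.P}(2) provides an invertible eigenvector in that factor. So $u_1$ is conjugate to $\zeta u_2$ for a scalar $\zeta$, and $\beta\ne0$ forces $\zeta=1$. Otherwise both projections $P\to E$ are bijective. Computing the trace of $\theta^*$ through each of them gives $\beta^2/\det u_2=\beta^2/\det u_1$. This proves the claim.

If $\beta\ne0$, then $u_1$ and $u_2$ have the same eigenvalues $\alpha,\alpha'$, with $\alpha+\alpha'\ne0$. The eigenvalues of $\theta$ lie among $1$ and $(\alpha/\alpha')^{\pm1}$, so $\det(1+\theta)\ne0$.

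If $\beta=0$, then $u_i$ has distinct eigenvalues $\pm\alpha_i$. On all of $E\times E$, the map \eqref{eq.std} is diagonalizable with eigenvalues $\pm(\alpha_1/\alpha_2)^{\pm1}$. If $-1$ is among them, the map is an involution whose eigenspaces in each factor have dimension $2$. Then $\theta^2=1$, and $\theta$ is not a scalar because $\dim p_1(P)\ge3$.
\end{proof}

\begin{corollary}\label{cor.CY}
Let $A=S/(f)$ be smooth and irreducible, with $f$ central. If $S$ is Calabi-Yau, then $A$ is standard. If $\mu|_V=-1$, then $A$ is non-standard.
\end{corollary}

Sklyanin algebras are Calabi-Yau \cite[Section 7]{BSW}, and their central quadrics are irreducible \cite[Remark 5.9, Proposition 5.12]{MUW}. So we recover \cite[Theorem 5.17(2)]{MUW}. The non-standard quadric in \cite[Example 4.13]{MUW} has $\mu|_V=-1$.

\begin{example}\label{ex.sharp}
The conjugacy class of $\theta$ does not always determine standardness. Let $S'$ and $S''$ be the skew polynomial algebras in which $x_1,x_2,x_3$ commute and
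\begin{align*}
S':&\quad x_4x_1=x_1x_4,\quad x_4x_2=x_2x_4,\quad x_4x_3=-x_3x_4,\\
S'':&\quad x_4x_1=-x_1x_4,\quad x_4x_2=-x_2x_4,\quad x_4x_3=x_3x_4.
\end{align*}
The elements $f'=x_1^2+x_2^2+x_3^2+x_4^2\in S'$ and $f''=x_1^2+x_2^2+x_3^2-x_4^2\in S''$ are central. They are irreducible, as one sees modulo $x_4$. In both cases $\theta$ is conjugate to $\diag(1,1,-1,-1)$. Put
\[\Phi_\pm=\begin{pmatrix}x_3\pm x_4&x_1+\sqrt{-1}\,x_2\\x_1-\sqrt{-1}\,x_2&-x_3\mp x_4\end{pmatrix}.\]
Then $\Phi_+^2=\Phi_-^2=f'$ over $S'$, while $\Phi_+\Phi_-=\Phi_-\Phi_+=f''$ over $S''$. The entries of $\Phi_+$ and $\Phi_-$ span different subspaces, so each quadric has two non-isomorphic factorizations of rank $2$. By Lemma \ref{lem.mf}, both are smooth, $S'/(f')$ is non-standard, and $S''/(f'')$ is standard.
\end{example}

\section{Central Calabi-Yau Models}

Let $A$ be an irreducible noncommutative quadric. Let $\iota$ be the involution of $C$ that flips the factors of $E\times E$, or that fixes $E$ and sends $\ep$ to $-\ep$. Since $\tau\iota=-\tau$, the form
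\[\omega(a,b)=\tau(a\,\iota(b))\]
is symplectic. We will show that $t$ can be chosen so that $P$ is Lagrangian.

\begin{lemma}\label{lem.sa}
A self-adjoint operator $H$ on $E$ has a non-isotropic eigenvector or preserves a totally isotropic plane.
\end{lemma}

\begin{proof}
Let $v$ be an isotropic eigenvector, with eigenvalue $\alpha$. Then $H$ induces a self-adjoint operator on the nondegenerate plane $v^\perp/kv$. If this operator has an isotropic eigenvector, we get the required plane. Otherwise it is diagonalizable and not scalar, so it has distinct eigenvalues $\alpha',\alpha''$. The eigenvalues of $H$ are then $\alpha,\alpha,\alpha',\alpha''$, so one of them is simple. Its eigenvector is non-isotropic, because distinct generalized eigenspaces are orthogonal.
\end{proof}

\begin{proposition}\label{prop.lag}
There is $c\in C^\times$ such that $\omega$ vanishes on $Pc$.
\end{proposition}

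\begin{proof}
(Case 1) Suppose that $C=E\times E$. For $c=(c_1,c_2)$, we have $\omega(ac,bc)=F(a,b)-F(b,a)$, where
\[F(a,b)=\tr(c_2a_1c_1b_2)=(\overline{c_2a_1c_1},\,b_2).\]
It therefore suffices to find an isometry $O$ of $E$ of determinant $-1$ such that $(Oa_1,b_2)$ is symmetric in $a,b\in P$.

Let $K_i\subset E$ be the intersection of $P$ with the $i$th factor, and put $N_i=p_i(P)^\perp$. By Lemma \ref{lem.P}, each of these is zero or a non-isotropic line. Moreover $K_i\perp N_i$, $\dim K_1=\dim N_2$ and $\dim K_2=\dim N_1$. Put $E_i=(K_i\oplus N_i)^\perp$. Then
\[P=(K_1\times K_2)\oplus\{(x,Rx)\mid x\in E_1\}\]
for a bijection $R:E_1\to E_2$. Choose a square root $H$ of $R^\dagger R$ that is a polynomial in $R^\dagger R$. It is self-adjoint, and $RH^{-1}:E_1\to E_2$ is an isometry. Extend $RH^{-1}$ to an isometry $O$ of $E$ with $O(K_1)=N_2$ and $O(N_1)=K_2$. If $x,y\in E_1$ are the components of $a_1,b_1$, then $(Oa_1,b_2)=(x,Hy)$, which is symmetric.

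It remains to arrange that $\det O=-1$. If $K_1$ or $N_1$ is nonzero, we may change the sign of $O$ on that line. So assume that $E_1=E$, $R=OH$ and $\det O=1$. If $H$ has a non-isotropic eigenvector, the reflection in it commutes with $H$, and we compose $O$ with this reflection. Otherwise, by Lemma \ref{lem.sa}, $H$ preserves a totally isotropic plane $\Pi$. Since $\det O=1$, the planes $\Pi$ and $R\Pi=O\Pi$ are both right ideals or both left ideals of $E$. Thus $\Pi\times R\Pi$ has the form $eC$ or $Ce$ and meets $P$ in dimension $2$. This contradicts Lemma \ref{lem.P}(3).

(Case 2) Suppose that $C=E\oplus\ep E$, so that $\omega(x+\ep y,x'+\ep y')=\tr(yx'-xy')$. Multiplying both arguments on the right by $1+\ep d$ adds $\tr(d[x',x])$ to this value. Every alternating form on $E/k$ can be written in this way. It therefore suffices to find $c_0\in\mathrm{GL}_2(k)$ such that
\begin{equation}\label{eq.rad}
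\text{the kernel of }Pc_0\to C/\ep E\to E/k\text{ lies in the radical of }\omega|_{Pc_0}.
\end{equation}
Indeed, $\omega|_{Pc_0}$ is then pulled back from $E/k$, and a suitable $d$ cancels it.

First let $P\cap\ep E\ne0$. By Lemma \ref{lem.P}, $P\cap\ep E=k\ep v'$ and the image of $P$ in $E$ is $v^\perp$, where $\det v=\det v'=1$. Changing the sign of $v'$ if necessary, we may assume that $y=v+v'$ has $\det y=2+(v,v')\ne0$. Take $c_0=\bar y$. Since $(v,y)=\det y\ne0$, we have $1\notin v^\perp c_0$. So the kernel in \eqref{eq.rad} is spanned by $\ep v'c_0$. By \eqref{eq.quat}, $c_0v'c_0=\det(y)\bar v$. Hence $\tr(v'c_0xc_0)=\det(y)(x,v)=0$ for $x\in v^\perp$, which is \eqref{eq.rad}.

Now let $P=\{x+\ep Rx\mid x\in E\}$, and put $H=(R+R^\dagger)/2$. Write $Rx=Hx+dx+xd'$. If $H$ preserved a totally isotropic plane $\Pi$, then the one-sided ideal $(1+\ep d)(\Pi+\ep\Pi)(1+\ep d')$ would contain $x+\ep Rx$ for all $x\in\Pi$, contradicting Lemma \ref{lem.P}(3). So $Hv=\alpha v$ for some $v$ with $\det v=1$. Take $c_0=\bar v$. The kernel in \eqref{eq.rad} is spanned by $(v+\ep Rv)\bar v$. By \eqref{eq.quat}, its pairing with $(x+\ep Rx)\bar v$ is
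\[(x,v)(Rv,v)-(Rv,x)-(Rx,v)=2\alpha(x,v)-2(Hv,x)=0,\]
because $(Rv,v)=\alpha(v,v)=2\alpha$.
\end{proof}

\begin{theorem}\label{thm.model}
Every irreducible noncommutative quadric $A$ is a twist of an irreducible noncommutative quadric $B=T/(h)$ with $T$ Calabi-Yau and $h$ central. If $A$ is smooth, then $B$ is smooth and standard.
\end{theorem}

\begin{proof}
Replacing $t$ by $c^{-1}t$, with $c$ as in Proposition \ref{prop.lag}, we may assume that $Q=\iota(P)$. Let $\Lambda'=C[s^{\pm1};\iota]$ be the skew Laurent algebra with $\deg s=1$, and let $D'$ be the subalgebra generated by $Ps$. We have $s^{-i}P_is^{i+1}=Ps$ for every $i$. Composing the isomorphism of Lemma \ref{lem.Z} with the maps $x\mapsto s^{-i}xs^j$ gives an isomorphism $\check D\cong\check D'$. It sends every copy of $g$ to the central regular element $s^2$.

Thus $D'$ is a twist of $D$, and $D'/(s^2)$ is a twist of $D/(g)$. Put $B=D'^!$ and $T=(D'/(s^2))^!$. Then $B$ is a twist of $A$, and $T$ is a twist of the ambient algebra of the canonical presentation of $A$. So $T$ is a quantum polynomial algebra satisfying (*). By \cite{ST}, $B=T/(h)$ with $h$ normal and $h^!=s^2$, and $h$ is central by \eqref{eq.nu}.

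By dimension, $D'[s^{-2}]=\Lambda'$, and its degree $0$ part is $C$. By Lemma \ref{lem.mf}, $B$ is irreducible, and it is smooth if $A$ is. For $B$ we have $\kappa=-1$, since $\tau\iota=-\tau$. Moreover $D'_2=PQs^2=(\ker\tau)s^2$, so $(T,h)$ is the canonical presentation of $B$. Theorem \ref{thm.can} gives $\theta=1$, and hence $\mu=\nu^2=\id$. The last assertion follows from \eqref{eq.sign}.
\end{proof}

\section{Generic Quadrics and Sklyanin Quadrics}

In this section, $(i,j,l)$ runs through the cyclic permutations of $(1,2,3)$. For parameters $\alpha_i\ne0,\pm1$ with $\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$, the \emph{Sklyanin algebra} has generators $x_0,\dots,x_3$ and relations
\[[x_0,x_i]=\alpha_i\{x_j,x_l\},\qquad\{x_0,x_i\}=[x_j,x_l],\]
where $\{x,y\}=xy+yx$. It is a quantum polynomial algebra satisfying (*) \cite[Corollary 1.9]{LS}.

Choose $\e_0=1$ and $\e_1,\e_2,\e_3\in E$ with $\e_i^2=-1$ and $\e_i\e_j=\e_l=-\e_j\e_i$. These form an orthogonal basis of $E$ with $\det\e_a=1$. For $r=(r_0,\dots,r_3)\in k^4$, put
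\[\Phi=\sum z_a\e_a,\qquad\Psi=\sum r_az_a\e_a,\qquad f_r=r_0z_0^2-\sum_{i=1}^3r_iz_i^2.\]
Let $S_r$ be the algebra on $z_0,\dots,z_3$ whose relations say that $\Phi\Psi$ and $\Psi\Phi$ are scalar matrices. Both products are then equal to $f_r$.

\begin{lemma}\label{lem.skl}
Suppose that the $r_a^2$ are distinct and that $r_0r_i\ne r_jr_l$ for all $i$. Then $S_r$ is a Sklyanin algebra, $f_r$ is central, and $A_r=S_r/(f_r)$ is a standard smooth irreducible quadric. Up to left and right multiplication by units, its subspace $P$ is $P_r=\sum_ak(\e_a,r_a\e_a)$.
\end{lemma}

\begin{proof}
The coefficients of $\e_i$ in $\Psi\Phi\pm\Phi\Psi$ are
\[(r_0+r_i)\{z_0,z_i\}+(r_j+r_l)[z_j,z_l],\qquad(r_0-r_i)[z_0,z_i]+(r_j-r_l)\{z_j,z_l\}.\]
Choose $s_a\in k^\times$ with $s_0s_i(r_0+r_i)=-s_js_l(r_j+r_l)$. This is possible because the monomials $s_0s_i/s_js_l$ are multiplicatively independent. Substituting $z_a=s_ax_a$ gives the Sklyanin relations with
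\[\alpha_i=(r_0+r_i)(r_j-r_l)/d_i\neq0,\qquad d_i=(r_0-r_i)(r_j+r_l).\]
We have $1+\alpha_i=2(r_0r_j-r_ir_l)/d_i$ and $1-\alpha_i=2(r_0r_l-r_ir_j)/d_i$. So $\alpha_i\ne\pm1$ and $\prod(1+\alpha_i)=\prod(1-\alpha_i)$, as required. The element $f_r$ is nonzero, and it is central because $f_r\Phi=\Phi\Psi\Phi=\Phi f_r$.

The two periodic factorizations $(\Phi,\Psi)$ and $(\Psi,\Phi)$ define a homomorphism $C\to E\times E$. If $y_a$ is the basis dual to $z_a$, it sends
\begin{equation}\label{eq.y}
y_0y_iw^{-1}\mapsto(r_i\e_i,r_0\e_i),\qquad y_iy_0w^{-1}\mapsto(r_0\e_i,r_i\e_i).
\end{equation}
Since $r_0^2\ne r_i^2$, it is surjective, hence bijective. So $A_r$ is irreducible, smooth and standard by Lemma \ref{lem.mf}. Finally, $y_a$ acts on the degree $0$ components of the two modules by $(\e_a,r_a\e_a)$, which gives the last claim.
\end{proof}

Let $A$ be any smooth irreducible quadric. The determinants of the matrices $\Phi^0$ in its two rank $2$ factorizations, computed in commuting variables, are quadratic forms on $W$. Let $G_1,G_2$ be their Gram matrices, and put
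\[\Delta_A(x)=\det(xG_1-G_2)=c_0x^4+c_1x^3+c_2x^2+c_3x+c_4,\qquad I=c_0c_3^2-c_1^2c_4.\]
This polynomial is defined up to a scalar, a rescaling of $x$, and reversal of the coefficients. None of these changes affects the vanishing of $I$. Under $W\cong P$, the two forms are multiples of $\det a_1$ and $\det a_2$. For a monic quartic with roots $\rho_0,\dots,\rho_3$, expansion gives
\begin{equation}\label{eq.I}
I=-\prod_{i=1}^3(\rho_0\rho_i-\rho_j\rho_l).
\end{equation}

\begin{theorem}\label{thm.generic}
Let $A$ be a smooth irreducible noncommutative quadric.
\begin{enumerate}
\item If $I\ne0$, then $A$ is standard.
\item If $I\ne0$ and $\Delta_A$ has four distinct roots, then $A$ is a twist of a central Sklyanin quadric.
\item Every monic quartic with distinct roots and $I\ne0$ arises from a standard quadric. A general monic quartic with $I=0$ arises from a non-standard quadric.
\end{enumerate}
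\end{theorem}

\begin{proof}
(1) Suppose that $A$ is non-standard. Then conjugation by $t$ is inner on $C$, so
\[Q=(tPt^{-1})\,t^2g^{-1}=c'Pc''\]
for some $c',c''\in C^\times$. By orthogonality, $\dim Q\cap(E\times0)=\dim P\cap(0\times E)$. Hence $P$ meets the two factors in the same dimension. If this dimension is positive, then $c_0=c_4=0$ and $I=0$.

Otherwise $P$ is the graph of a bijection $R:E\to E$, and we may take $\Delta_A$ to be the characteristic polynomial of $R^\dagger R$. The complement $Q$ is the graph of $J(R^\dagger)^{-1}J$, where $Jx=\bar x$. Thus
\[J(R^\dagger)^{-1}J=\alpha O_2RO_1\]
with $\alpha\in k^\times$ and isometries $O_1,O_2$ of determinant $1$. It follows that $(R^\dagger R)^{-1}$ is similar to $\alpha^2R^\dagger R$, and that $\alpha^4(\det R)^2=1$. So $\alpha R^\dagger R$ has determinant $1$ and is similar to its inverse. Its characteristic polynomial therefore has $c_0=c_4$ and $c_1=c_3$, and again $I=0$.

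(2) Since $c_0\ne0$, the subspace $P$ is the graph of some $R:E\to E$, and $R^\dagger R$ has distinct eigenvalues $\rho_a$. Choose an orthogonal eigenbasis $v_a$ with $\det v_a=1$. The $Rv_a$ are pairwise orthogonal, with $\det Rv_a=\rho_a$. If some $\rho_a$ is zero, then $Rv_a$ is an isotropic vector in the non-isotropic line orthogonal to the other three, so $Rv_a=0$. Thus $Rv_a=r_av'_a$ with $r_a^2=\rho_a$, for an orthogonal basis $v_a'$ with $\det v'_a=1$. After changing signs, both bases have the orientation of $(\e_a)$. Then $P=c'P_rc''$ for some units $c',c''$. By \eqref{eq.I}, Lemma \ref{lem.skl} applies to $r$, and $A$ is a twist of $A_r$ by Lemma \ref{lem.Z}.

(3) The quadric $A_r$ has $\Delta=\prod(x-r_a^2)$, which proves the first claim. A general quartic with $I=0$ has distinct nonzero roots, with only the factor $\rho_0\rho_1-\rho_2\rho_3$ of \eqref{eq.I} vanishing. Choose square roots $r_a$ with $r_0r_1=-r_2r_3$. Lemma \ref{lem.skl} still applies. The substitution
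\[\sigma:(z_0,z_1,z_2,z_3)\mapsto(-r_1z_1,\ r_0z_0,\ -r_3z_3,\ r_2z_2)\]
satisfies $\sigma(\Phi)=\e_1\Psi$ and $\sigma(\Psi)=r_0r_1\Phi\e_1$. So it is an automorphism of $S_r$, and after rescaling it fixes $f_r$. The Zhang twist $A_r^\sigma$ is a smooth irreducible quadric \cite[Proposition 4.3]{MUW}, and its two factorizations begin with $(\Phi,\sigma^{-1}(\Psi))$ and $(\Psi,\sigma^{-1}(\Phi))$. Hence it has the same $\Delta$. In each pair, the second matrix differs from the first by invertible constant factors, so $A_r^\sigma$ is non-standard (cf.\ \cite[Lemma 4.9]{MUW}).
\end{proof}

We end by showing that twisting the given presentation does not suffice in Theorem \ref{thm.model}. The ambient algebra below is obtained by exchanging one Sklyanin relation for $f_r$, a construction studied by Stafford \cite{St}.

\begin{example}\label{ex.notwist}
Choose $r\in(k^\times)^4$ as in Lemma \ref{lem.skl}, so general that no map $x\mapsto cx^{\pm1}$ other than the identity permutes the $r_a^2$. As in \eqref{eq.y}, the element $w'=y_0y_1+y_1y_0\in A_r^!$ acts by $(r_0+r_1)\e_1$ in every degree of both simple graded $\Lambda$-modules. So it is a unit of $\Lambda$, and conjugation by it acts on $W$ as $\delta=\diag(1,1,-1,-1)$. Lemma \ref{lem.pres} gives a presentation $(S',f')$ of $A_r$ with $\nu=\delta$. We claim that no twist of $S'$ makes $f'$ central.

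Suppose that $F:\check S'\to\check S''$ is an isomorphism sending every copy of $f'$ to a multiple of one central element $f''$. Applying $F$ to $xf'=f'\delta(x)$ gives $F_{n+2}^{-1}F_n\in k\delta$. Put $\sigma_n=F_{n+1}^{-1}F_n\in\mathrm{GL}(V)$. Each $\sigma_n\otimes\sigma_{n+1}$ preserves the relation space of $A_r$.

Take either of the two factorizations, and apply $\sigma_n$ to its $n$th matrix for all $n$. The result is a graded $D$-module with $2$-dimensional components in which $W$ kills no nonzero element. The kernel of $w$ on it is a module over the finite-dimensional algebra $D/(w)$, so it is zero. By Lemma \ref{lem.mf}, the module comes again from one of the two factorizations. Hence each $\sigma_n$ permutes the forms $\sum z_a^2$ and $\sum r_a^2z_a^2$ up to scalars. By the choice of $r$, it is diagonal.

Up to a scalar, $f_r$ is the only relation of $A_r$ in $\sum k\,z_a\otimes z_a$. It is therefore rescaled by $\sigma_n\otimes\sigma_{n+1}$, and so $\sigma_{n+1}\sigma_n$ is a scalar. This contradicts $\sigma_{n+1}\sigma_n=F_{n+2}^{-1}F_n\in k\delta$.
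\end{example}

\begin{thebibliography}{99}
\bibitem{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990.
\bibitem{BSW} R. Bocklandt, T. Schedler and M. Wemyss, \emph{Superpotentials and higher order derivations}, J. Pure Appl. Algebra 214 (2010).
\bibitem{CLW} X. Chen, H. Li and Q. Wu, \emph{Tilting and cluster tilting for noncommutative isolated quadric hypersurface singularities}, arXiv:2611.41164.
\bibitem{Go} P. Goetz, \emph{Curved DG modules and matrix factorizations from noncommutative quadric hypersurfaces}, arXiv:2606.10146.
\bibitem{HY} J.-W. He and Y. Ye, \emph{Clifford deformations of Koszul Frobenius algebras and noncommutative quadrics}, arXiv:1905.04699.
\bibitem{IM} A. Itaba and M. Matsuno, \emph{AS-regularity of geometric algebras of plane cubic curves}, J. Aust. Math. Soc. 112 (2022).
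\bibitem{Le} T. Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. 34 (1992).
\bibitem{LS} T. Levasseur and S. P. Smith, \emph{Modules over the 4-dimensional Sklyanin algebra}, Bull. Soc. Math. France 121 (1993).
\bibitem{MU1} I. Mori and K. Ueyama, \emph{A categorical characterization of quantum projective spaces}, J. Noncommut. Geom. 15 (2021).
\bibitem{MU2} I. Mori and K. Ueyama, \emph{Noncommutative Kn\"orrer's periodicity theorem and noncommutative quadric hypersurfaces}, Algebra Number Theory 16 (2022).
\bibitem{MUW} I. Mori, K. Ueyama and W. Wu, \emph{Irreducible noncommutative quadrics}, arXiv:2606.24606.
\bibitem{OU} S. Okawa and K. Ueda, \emph{Noncommutative quadric surfaces and noncommutative conifolds}, arXiv:1403.0713.
\bibitem{ST} B. Shelton and C. Tingey, \emph{On Koszul algebras and a new construction of Artin-Schelter regular algebras}, J. Algebra 241 (2001).
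\bibitem{Si} S. J. Sierra, \emph{$G$-algebras, twistings, and equivalences of graded categories}, Algebr. Represent. Theory 14 (2011).
\bibitem{SV} S. P. Smith and M. Van den Bergh, \emph{Noncommutative quadric surfaces}, J. Noncommut. Geom. 7 (2013).
\bibitem{St} J. T. Stafford, \emph{Regularity of algebras related to the Sklyanin algebra}, Trans. Amer. Math. Soc. 341 (1994).
\bibitem{V1} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra 195 (1997).
\bibitem{V2} M. Van den Bergh, \emph{Noncommutative quadrics}, Int. Math. Res. Not. (2011).
\bibitem{VDDV} F. Verstraete, J. Dehaene, B. De Moor and H. Verschelde, \emph{Four qubits can be entangled in nine different ways}, Phys. Rev. A 65 (2002).
\bibitem{Zh} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. 72 (1996).
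\end{thebibliography}

\end{document}
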